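\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hlinehere}{\noindent\rule[0.5ex]{\linewidth}{1pt}}

\title{A short proof that the Gibbs sampler for Bayesian probit regression
with a proper normal prior is always trace-class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The data augmentation (DA) algorithm of Albert and Chib is a standard sampler
for Bayesian probit regression. For a normal prior with precision matrix $Q$,
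Chakraborty and Khare showed that the DA Markov chain is geometrically ergodic.
By a much longer argument they showed that it is trace-class, under restrictions
on $Q$ and the design matrix $X$. We give a proof of the trace-class property
that consists of two changes of variables and needs none of these restrictions.
It bounds the trace by $\det(I_p+Q^{-1}X^TX)$, which is the best possible bound
in terms of $X$ and $Q$. We also shorten the proof of geometric ergodicity. As a
consequence, the Haar PX-DA sandwich algorithm has a strictly smaller trace than
the DA algorithm for every nonzero design matrix.
\end{abstract}

\section{Introduction}\label{intro}

Consider binary observations $y_1,\dots,y_n$ from the probit model, in which the
responses are independent given $\beta\in\R^p$ and the $i$th equals $1$ with
probability $\Phi(x_i^T\beta)$. Here $x_i^T$ is the $i$th row of the $n\times p$
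design matrix $X$, and $\Phi$ is the standard normal distribution function, with
density $\phi$. The prior for $\beta$ is $\N_p(Q^{-1}v,Q^{-1})$, where $Q$ is
positive definite and $v\in\R^p$. As in Roy and Hobert \cite{RH}, though with the
opposite sign, we absorb the responses into the design. Let $W$ be the matrix
with rows $w_i^T=(2y_i-1)x_i^T$, and put
\[
A=X^TX+Q=W^TW+Q .
\]
All densities denoted by $\pi$ are conditional on the data, which we suppress.
The posterior density $\pi(\beta)$ is proportional to the prior density times
$\prod_i\Phi(w_i^T\beta)$, so it is the $\beta$-marginal of
\[
\pi(\beta,t)\propto
\exp\Big[-\tfrac12\beta^TQ\beta+v^T\beta-\tfrac12\|t-W\beta\|^2\Big],
\qquad \beta\in\R^p,\quad t\in\R_+^n=(0,\infty)^n .
\]
The data augmentation algorithm of Albert and Chib \cite{AC} (the AC-DA
algorithm) alternates between the two conditionals of this density. Their latent
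variables are $z_i=(2y_i-1)t_i$, and the change of signs has no effect on the
resulting Markov chain $\Psi=(\beta_m)_{m\ge0}$.

\medskip
\noindent
\begin{minipage}{\textwidth}
\hlinehere

Transition of the AC-DA chain $\Psi$ from $\beta_m$ to $\beta_{m+1}$:

\hlinehere
\begin{enumerate}[label=(\roman*)]
\item Independently for $i=1,\dots,n$, sample $t_i$ from $\N(w_i^T\beta_m,1)$
conditioned to be positive.
\item Sample $\beta_{m+1}$ from $\N_p\big(A^{-1}(v+W^Tt),\,A^{-1}\big)$.
\end{enumerate}
\hlinehere
\end{minipage}
\medskip

\noindent
The chain is reversible with respect to $\pi(\beta)$, and has the strictly
positive transition density
\begin{equation}\label{mtd}
k(\beta',\beta)=\int_{\R^n_+}\pi(\beta\mid t)\,\pi(t\mid\beta')\,dt .
\end{equation}

Chakraborty and Khare \cite{CK} prove two theorems about $\Psi$. The first is a
drift condition, which gives geometric ergodicity for all $X$, $n$ and $p$. The
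second, which takes most of the work, says that $\Psi$ is trace-class (its Markov
operator is compact with summable eigenvalues) if $X$ has rank $\min(n,p)$ and
one of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item the largest eigenvalue of $Q^{-1/2}X^TXQ^{-1/2}$ is below $7/2$;
\item the matrix $XQ^{-1/2}$ vanishes off its main diagonal.
\end{enumerate}
To bound $\int k(\beta,\beta)\,d\beta$, they cut $\R^p$ into as many as $2^n$
cones and estimate the normalizing constants of the truncated normals by a Mills
ratio inequality. They then verify that a quadratic form is positive on each
cone, using singular value decompositions separately for $n\ge p$ and $n<p$. We
know of no other proof. Mukherjee, Khare and Chakraborty \cite{MKC} later showed
that the robit DA chain (with more than two degrees of freedom) is trace-class
for every design and normal prior, and they contrast this with the restricted
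result for the probit chain.

The main contribution of this paper is a short proof that
\[
\int_{\R^p}k(\beta,\beta)\,d\beta\le\det(I_p+Q^{-1}X^TX)
\]
for \emph{all} $n$, $p$, $X$, $y$, $v$ and $Q$. Writing each truncated normal as
a function of a uniform variable removes the normalizing constants exactly, so
they never have to be estimated. What remains is a fixed density composed with a
monotone map of $\beta$, and a second change of variables bounds its integral.
Geometric ergodicity follows from this bound. To recover both theorems of
\cite{CK} in full, we also give a short proof of their drift condition.

Several of the ideas have precedents. Qin and Hobert \cite{QH} represent the
AC-DA chain through the inverse distribution function of the truncated normal, in
order to couple two copies of it and bound Wasserstein distances. We apply that
representation to the trace. The link between traces and reciprocal Jacobian
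determinants is familiar from the fixed point formulas of Atiyah and Bott
\cite{AB} and Ruelle \cite{Ru}. Ascolani and Zanella \cite{AZ} bound the mixing
time of the algorithm by comparison with the Gibbs sampler for the untruncated
normal model, and our bound is an analogue of that comparison for the trace
(Remark~\ref{sharp}). No theorem from these papers is needed below.

Section~\ref{geo} treats the drift condition. Section~\ref{trace} contains the
main proof and can be read independently of Section~\ref{geo}. The consequence
for the sandwich algorithm is drawn in Section~\ref{sand}, and
Section~\ref{illus} evaluates the bound for two common priors. The standard
criterion for a DA operator to be trace-class is recalled, with proof, in
Appendix~\ref{app}.

\section{Geometric ergodicity for the AC-DA chain}\label{geo}

Write $K^m(\beta',\cdot)$ for the law of $\beta_m$ given $\beta_0=\beta'$, and
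$\Pi$ for the posterior distribution. Geometric ergodicity means that, for some
$\eta<1$ and some finite function $M$,
\[
\sup_B|K^m(\beta',B)-\Pi(B)|\le M(\beta')\,\eta^m
\qquad\text{for all }\beta'\in\R^p,\ m\ge1,
\]
the supremum being over Borel sets. We keep the drift function
$\nu(\beta)=\beta^TA\beta$ of Chakraborty and Khare \cite{CK}, and their plan of
treating the two steps of the algorithm in turn. An integration by parts takes
the place of their explicit moment formulas. Let
\[
\lambda=\max_{\|\beta\|=1}\frac{\|W\beta\|^2}{\|W\beta\|^2+\beta^TQ\beta}\in[0,1).
\]
Thus $\|W\beta\|^2\le\lambda\nu(\beta)$, and $WA^{-1/2}$ and its transpose have
operator norm $\sqrt\lambda$.

\begin{theorem}\label{thm1}
Let $L=p+2n+v^TA^{-1}v/(1-\lambda)$. For every $\rho\in[\lambda,1)$ and every
$\beta'\in\R^p$,
\begin{equation}\label{drift}
\int_{\R^p}\nu(\beta)\,k(\beta',\beta)\,d\beta\le\rho\,\nu(\beta')+L .
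\end{equation}
\end{theorem}

\begin{proof}
In step (i), let $\mu_i=w_i^T\beta'$. Integration by parts gives
$\int_0^\infty s(s-\mu_i)\phi(s-\mu_i)\,ds=\Phi(\mu_i)$, that is,
$E[t_i(t_i-\mu_i)\mid\beta']=1$. Since $t_i^2-\mu_i^2\le2t_i(t_i-\mu_i)$,
\[
E\big[\|t\|^2\mid\beta'\big]\le\|W\beta'\|^2+2n\le\lambda\,\nu(\beta')+2n .
\]
In step (ii), the triangle and Cauchy--Schwarz inequalities give
\begin{align*}
E[\nu(\beta)\mid t]&=p+\|A^{-1/2}(W^Tt+v)\|^2\\
&\le p+\big(\sqrt\lambda\,\|t\|+\|A^{-1/2}v\|\big)^2
\le p+\|t\|^2+\frac{v^TA^{-1}v}{1-\lambda}.
\end{align*}
Averaging the second bound over $t$ and using the first proves \eqref{drift}.
\end{proof}

\begin{remark}
By Rosenthal \cite[Theorem 12]{Ro}, condition \eqref{drift} implies geometric
ergodicity provided that, for some $d>2L/(1-\rho)$, the measures
$K(\beta',\cdot)$ with $\nu(\beta')\le d$ all dominate a common nonzero measure.
This holds for every $d>0$. Indeed,
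$\delta(t)=\min_{\nu(\beta')\le d}\pi(t\mid\beta')$ is positive on $\R^n_+$ by
continuity and compactness, and
$k(\beta',\beta)\ge\int\pi(\beta\mid t)\,\delta(t)\,dt$ whenever
$\nu(\beta')\le d$. Hence $\Psi$ is always geometrically ergodic.
\end{remark}

\section{Trace-class property for the AC-DA chain}\label{trace}

Let $L^2(\Pi)$ be the space of real functions that are square integrable under
the posterior, and let $K$ be the operator
$Kf(\beta')=\int k(\beta',\beta)f(\beta)\,d\beta$ on it. Like every DA operator,
$K$ is self-adjoint and positive, and its trace is $\int k(\beta,\beta)\,d\beta$
(Proposition~\ref{criterion}). It is trace-class exactly when this integral is
finite. Restricting $K$ to the subspace $L^2_0(\Pi)$ of functions with mean zero,
as in \cite{CK}, lowers the trace by one.

\begin{theorem}\label{thm2}
For all $n$, $p$, $X$, $y$, $v$ and all positive definite $Q$, the chain $\Psi$
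is trace-class, and
\begin{equation}\label{bound}
\int_{\R^p}k(\beta,\beta)\,d\beta\le\frac{\det A}{\det Q}
=\det(I_p+Q^{-1}X^TX).
\end{equation}
\end{theorem}

\begin{proof}
Given $\beta$, the variables $e_i=w_i^T\beta-t_i$ are independent, and $e_i$ is a
standard normal conditioned to lie below $w_i^T\beta$. Hence the variables
$u_i=\Phi(e_i)/\Phi(w_i^T\beta)$ are independent and uniform on $(0,1)$. In terms
of $u=(u_1,\dots,u_n)$, since $t=W\beta-e$ and $A-W^TW=Q$,
\[
A\beta-v-W^Tt
=Q\beta-v+\sum_{i=1}^n w_i\,\Phi^{-1}\big(u_i\Phi(w_i^T\beta)\big)
=:T_u(\beta).
\]
Let $\psi$ be the $\N_p(0,A)$ density. Step (ii) says that
$\pi(\beta\mid t)=\det(A)\,\psi(A\beta-v-W^Tt)$. By \eqref{mtd} and Tonelli's
theorem,
\begin{equation}\label{identity}
\int_{\R^p}k(\beta,\beta)\,d\beta
=\det(A)\int_{(0,1)^n}\int_{\R^p}\psi\big(T_u(\beta)\big)\,d\beta\,du .
\end{equation}

Now fix $u$. Each function $\mu\mapsto\Phi^{-1}(u_i\Phi(\mu))$ is smooth and
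increasing on $\R$. The Jacobian matrix of $T_u$ therefore has the form
\[
J_u(\beta)=Q+\sum_{i=1}^n d_i\,w_iw_i^T,\qquad d_i=d_i(\beta,u)\ge0,
\]
so $J_u-Q$ is positive semidefinite. It follows that $\det J_u\ge\det Q$. It also
follows that $T_u$ is one-to-one, because for $h\ne0$ the function
$s\mapsto h^TT_u(\beta+sh)$ has derivative at least $h^TQh>0$. Changing variables
to $\xi=T_u(\beta)$,
\[
\det(Q)\int_{\R^p}\psi\big(T_u(\beta)\big)\,d\beta
\le\int_{\R^p}\psi\big(T_u(\beta)\big)\det J_u(\beta)\,d\beta
=\int_{T_u(\R^p)}\psi(\xi)\,d\xi\le1 .
\]
Substituting this in \eqref{identity} gives \eqref{bound}.
\end{proof}

\begin{remark}\label{sharp}
For every $X$ and $Q$, the right side of \eqref{bound} is the supremum of the
trace over $y$ and $v$. To see this, choose $b\in\R^p$ orthogonal to no nonzero
row of $X$, and set $y_i=1$ exactly when $x_i^Tb>0$. Then $w_i^Tb>0$ unless
$w_i=0$. Take $v=sQb$. As $s\to\infty$, for fixed $u$ and $\gamma\in\R^p$,
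\[
T_u(sb+\gamma)\longrightarrow Q\gamma+\sum_{i=1}^n w_i\,\Phi^{-1}(u_i).
\]
Put $\beta=sb+\gamma$ in \eqref{identity}. Fatou's lemma shows that the lower
limit of the trace is at least $\det A/\det Q$. This is the limit in which the
truncation in step (i) disappears.
\end{remark}

\begin{remark}
Theorem~\ref{thm2} also yields geometric ergodicity without any drift condition,
by the following standard argument. Since $K$ is compact and positive, its norm
$\eta$ on $L_0^2(\Pi)$ is an eigenvalue on that space. If $Kf=f$, then
\[
\iint\big(f(\beta)-f(\beta')\big)^2\pi(\beta')\,k(\beta',\beta)\,d\beta\,d\beta'
=2\langle f,f-Kf\rangle=0,
\]
and $f$ is constant because $k>0$. Hence $\eta<1$. Next, $k\le c:=\det(A)\psi(0)$,
so by reversibility the function
$h=k(\beta',\cdot)/\pi(\cdot)=k(\cdot,\beta')/\pi(\beta')$ is bounded by
$c/\pi(\beta')$. For every $\beta'$, every Borel set $B$ and every $m\ge1$,
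\[
|K^m(\beta',B)-\Pi(B)|
=\big|\big\langle h,\,K^{m-1}(\mathbf 1_B-\Pi(B))\big\rangle\big|
\le\frac{c}{\pi(\beta')}\,\eta^{m-1}.
\]
\end{remark}

\section{Sandwich algorithms}\label{sand}

The Haar PX-DA algorithm (Liu and Wu \cite{LW}; Hobert and Marchev \cite{HM}) was
worked out for the present model in \cite{CK}. Let $\pi_1$ be the $t$-marginal of
$\pi(\beta,t)$. Between steps (i) and (ii), the algorithm samples $g>0$ from the
density proportional to $g^{n-1}\pi_1(gt)$ and replaces $t$ by $gt$. Denote its
Markov operator on $L^2(\Pi)$ by $K_H$.

Chakraborty and Khare compare the spectra of $K_H$ and $K$, under their
conditions, by appealing to Khare and Hobert \cite{KH}. Theorem~\ref{thm2}
extends the comparison to all designs and normal priors. The argument is that of
\cite{KH}, and we include it because it is short in this case.

\begin{corollary}\label{cor}
The operator $K_H$ is trace-class. Let $(\lambda_j)_{j\ge0}$ and
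$(\lambda^H_j)_{j\ge0}$ be the eigenvalues of $K$ and $K_H$ in non-increasing
order. Then $\lambda^H_j\le\lambda_j$ for all $j$. If $X\ne0$, the inequality is
strict for some $j$.
\end{corollary}

\begin{proof}
In polar coordinates, the extra step redraws $\|t\|$ from its conditional law
under $\pi_1$ given $t/\|t\|$. Its operator $R$ on $L^2(\pi_1)$ is thus a
conditional expectation, and hence an orthogonal projection. Let
$Pf(t)=E[f(\beta)\mid t]$. By Proposition~\ref{criterion} and
Theorem~\ref{thm2}, $K=P^*P$ and $P$ is Hilbert--Schmidt. So
$K_H=P^*RP=(RP)^*(RP)$ is positive and trace-class, and
\[
\langle f,(K-K_H)f\rangle=\|(I-R)Pf\|^2\ge0 .
\]
The min--max principle gives $\lambda^H_j\le\lambda_j$.

If $X\ne0$, pick $a$ with $Wa\ne0$ and let $f(\beta)=a^T(A\beta-v)$. This function
is in $L^2(\Pi)$ because the posterior density is at most a multiple of the prior
density. Now $Pf(t)=(Wa)^Tt$ is nonconstant along almost every ray, so
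$(I-R)Pf\ne0$. The positive operator $K-K_H$ is therefore nonzero, and
$\sum_j\lambda^H_j<\sum_j\lambda_j$.
\end{proof}

\section{Illustration}\label{illus}

Suppose that $X$ has full column rank, and take Zellner's $g$-prior, with
$Q^{-1}=g(X^TX)^{-1}$. Condition (A) then reads $g<7/2$, and the analysis of the
lupus data in \cite{CK} accordingly uses $g=3.499999$. Theorem~\ref{thm2} gives
\[
\tr K\le(1+g)^p\qquad\text{for every }g>0 .
\]
In particular, Corollary~\ref{cor} applies to those data however diffuse the
$g$-prior is.

For the isotropic prior covariance $Q^{-1}=\tau I_p$ and an arbitrary $X$, the
bound is
\[
\tr K\le\prod_j(1+\tau\sigma_j^2),
\]
where the $\sigma_j$ are the nonzero singular values of $X$. The product has at
most $\min(n,p)$ factors, and collinear predictors or repeated rows cause no
difficulty.

\appendix
\section{Technical results}\label{app}

The following criterion is well known and holds for any DA chain; see Qin, Hobert
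and Khare \cite[Theorem 2]{QHK}.

\begin{prop}\label{criterion}
Let $\pi_1$ be the $t$-marginal of $\pi(\beta,t)$, and define
$P:L^2(\Pi)\to L^2(\pi_1)$ by $Pf(t)=E[f(\beta)\mid t]$. Then $K=P^*P$, and
\[
\tr K=\|P\|_{\mathrm{HS}}^2=\int_{\R^p}k(\beta,\beta)\,d\beta ,
\]
whether the common value is finite or infinite.
\end{prop}

\begin{proof}
The adjoint of $P$ is $P^*h(\beta)=E[h(t)\mid\beta]$, so $K=P^*P$ by \eqref{mtd},
and $\tr K=\|P\|_{\mathrm{HS}}^2$. With respect to $\Pi$, the operator $P$ has
kernel $\pi(\beta,t)/\{\pi(\beta)\pi_1(t)\}$. The Hilbert--Schmidt norm of an
integral operator is the $L^2$ norm of its kernel, so
\[
\|P\|_{\mathrm{HS}}^2
=\iint\frac{\pi(\beta,t)^2}{\pi(\beta)\,\pi_1(t)}\,dt\,d\beta
=\iint\pi(\beta\mid t)\,\pi(t\mid\beta)\,dt\,d\beta
=\int k(\beta,\beta)\,d\beta .\qedhere
\]
\end{proof}

\end{document}
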